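\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Restrictions of Picard bundles]{Picard bundles of large degree are stable on every subvariety that generates the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

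\begin{document}

\begin{abstract}
Let \(C\) be a curve of genus at least \(2\), in any characteristic, and let \(X\) be a normal polarized variety mapping to the Jacobian of \(C\). We show that if \(X\) generates the Jacobian, then all Picard bundles of sufficiently large degree are stable on \(X\). For any nonconstant map, we show that the Picard bundle of a line bundle \(L\) of large degree is (semi)stable on \(X\) if and only if \(\pi_*L\) is (semi)stable, where \(\pi\colon C \to C'\) is a cover determined by the map.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field \(k\), with no restriction on the characteristic. A \defi{curve} is always smooth, projective and connected. Let \(C\) be a curve of genus \(g\) with Jacobian \(J = \Pic^0 C\). Fix a point \(c_0 \in C\), and let \(\cP\) be the Poincar\'e bundle on \(J \times C\) that is trivial along \(J \times \{c_0\}\). If \(L\) is a line bundle on \(C\) of degree \(d \geq 2g-1\), then the direct image of \(\cP \otimes L\) on \(J\) is a vector bundle \(W_L\), whose fiber at \(\alpha\) is \(H^0(C, L \otimes \alpha)\). This is the \defi{Picard bundle} of \(L\). Its projectivization is the symmetric product \(C_d\). The same construction attaches a bundle \(W_E\) to every sufficiently positive vector bundle \(E\) on \(C\).

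On a normal projective variety \(X\) with an ample divisor \(H\), a torsion-free sheaf \(V\) has \defi{slope} \(\mu(V) = c_1(V) \cdot H^{\dim X - 1}/\rk V\). On a curve this is the degree divided by the rank. We call \(V\) \defi{stable} if \(\mu(F) < \mu(V)\) for all subsheaves with \(0 < \rk F < \rk V\), and \defi{semistable} if the weak inequalities hold.

Picard bundles are stable with respect to the theta divisor \(\Theta\), by Kempf \cite{kempf} for \(d = 2g-1\) and by Ein and Lazarsfeld \cite{el} for larger \(d\); see \cite{li, bbn} for versions in higher rank. Many bundles in the geometry of curves are not Picard bundles themselves, but pullbacks of them. For example, up to a twist, the pullback under
\[\varphi_m \colon C \to J, \qquad x \mapsto \O_C(mc_0 - mx),\]
is the bundle with fibers \(H^0(M(-mx))\), where \(M = L(mc_0)\). This is the kernel bundle of \(M\) when \(m = 1\), and a twist of the conormal bundle of the embedding by \(|M|\) when \(m = 2\). One is thus led to the following restriction problem: for which maps \(\varphi \colon X \to J\) is \(\varphi^* W_L\) stable when \(\deg L\) is large?

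General restriction theorems, such as \cite{langer}, cover complete intersections of large multiples of \(\Theta\). Beyond these, the results we know of concern particular maps. Ein and Lazarsfeld \cite{el} treated \(\varphi_{\pm 1}\), and Butler \cite{butler} treated \(\varphi_1\) for bundles \(E\) of any rank. For \(m \geq 2\), Ein and Lazarsfeld proved the semistability of \(\varphi_m^* W_L\) in genus \(1\), and conjectured it for all curves in large degree. Ein and Niu \cite{en} gave evidence for this conjecture and proposed an effective form. The asymptotic stability of these bundles is the subject of the recent preprint \cite{higher}, which works with the pullback of \(W_L\) under multiplication by \(m\) on \(J\). Here we solve the restriction problem for all maps \(\varphi\). In the main case the answer is as follows.

\begin{thm}\label{thm:main}
Suppose that \(g \geq 2\). Let \(X\) be a normal projective variety with an ample divisor \(H\), and let \(\varphi \colon X \to J\) be a morphism whose image does not lie in a translate of a proper abelian subvariety. Then there is a number \(d_0\) such that \(\varphi^* W_L\) is stable for every line bundle \(L\) of degree at least \(d_0\).
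\end{thm}

\noindent
The bundle \(W_L\) has rank \(d-g+1\) and first Chern class \(-[\Theta]\). So if \(X\) is a curve and \(n = \deg \varphi^*\Theta\), then
\[\mu(\varphi^* W_L) = -\frac{n}{d-g+1}.\]
In this case, in characteristic zero, we show that one may take
\begin{equation}\label{eq:d0}
d_0 = 2g + n + n\sqrt{2n+4g}.
\end{equation}
Theorem~\ref{thm:main} makes no generality assumption on \(C\), \(X\), \(H\) or \(L\). The following are special cases.

\begin{cor}
Suppose that \(g \geq 2\). For any fixed polarization, the following bundles are stable when \(\deg L\) is large.
\begin{enumerate}
\item The Picard bundle \(W_L\) on \(J\).
\item If \(J\) is simple, the pullback of \(W_L\) to the normalization of any fixed subvariety of positive dimension.
\item For fixed integers \(j \geq 1\) and \(m \neq 0\), the bundle on the symmetric product \(C_j\) whose fiber at a divisor \(B\) is \(H^0(L(-mB))\).
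\end{enumerate}
\end{cor}

Now let \(\varphi\) be any nonconstant map. Translating \(\varphi\) amounts to changing \(L\), so we may assume that \(\varphi(x_0) = 0\) for some \(x_0 \in X\). The line bundle \((\varphi \times 1)^*\cP\) on \(X \times C\) is also a family of line bundles on \(X\), and so defines a nonconstant \defi{transposed map} \(\varphi^t \colon C \to \Pic X\). Write \(C'\) for the normalization of its image and \(\pi \colon C \to C'\) for the induced finite map. Write \(\mu_{\min}(E)\) for the least slope of a quotient bundle of \(E\).

\begin{thm}\label{thm:criterion}
Let \((X,H)\) be a normal polarized variety, and let \(\varphi\) and \(\pi\) be as above. For every \(r\) there is a number \(\mu_0\) with the following property. If \(E\) is a bundle of rank \(r\) on \(C\) with \(\mu_{\min}(E) \geq \mu_0\), then \(\varphi^* W_E\) is (semi)stable if and only if \(\pi_* E\) is (semi)stable.
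\end{thm}

\begin{rem}\label{rem:degree}
The bound \(d_0\) has to depend on \(\varphi\). Let \(C\) be hyperelliptic, let \(m \geq 2\), and let \(\deg L = mg\). The bundle \(\varphi_m^* W_L\) has slope \(-m^2g/(mg-g+1)\), which is greater than \(-mg\). The graph of the hyperelliptic involution has intersection number \(2g+2\) with the diagonal. Restricting sections to this graph therefore gives a nonzero map from \(\varphi_m^* W_L\) to a line bundle of degree \(mg + 2m - m(2g+2) = -mg\). Hence \(\varphi_m^*W_L\) is unstable. For \(m = 2\) this is the familiar destabilization of the normal bundle by the hyperelliptic scroll, and Liu \cite{liu} has found the exact threshold for general \(L\) in characteristic zero. We do not claim that \eqref{eq:d0} is optimal. For the maps \(\varphi_m\) it is larger than the bound proposed in \cite{en}.
\end{rem}

\begin{rem}\label{rem:cover}
The hypothesis on the image in Theorem~\ref{thm:main} is also needed. Let \(\pi \colon C \to C'\) be a separable ramified cover of a curve of positive genus, and let \(\varphi = \pi^* \colon \Pic^0 C' \to J\). The cover attached to \(\varphi\) is \(\pi\) itself. If \(L = \pi^* M\), then \(M\) destabilizes \(\pi_* L\), so \(\varphi^* W_L\) is unstable in arbitrarily large degrees. When \(C'\) has genus at least \(2\), Beauville \cite{beauville} conjectured that \(\pi_* L\) is stable for general \(L\); see \cite{survey} for the status of this conjecture. By Theorem~\ref{thm:criterion}, it is equivalent to the stability of \(\varphi^*W_L\) for general \(L\) of large degree. We do not decide it here.
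\end{rem}

We deduce both theorems from a result about families of bundles of any rank. A vector bundle \(\U\) on \(X \times C\) takes a bundle \(E\) on \(C\) to the direct image \(\Phi(E)\) of \(\U \otimes E\) on \(X\). We call \(\U\) \defi{separating} if it is a family of semistable bundles on \(X\) that embeds a dense open subset of \(C\) in the moduli space of stable bundles (see Definition~\ref{def:separating}).

\begin{thm}\label{thm:transform}
Let \((X,H)\) be a normal polarized variety and let \(\U\) be a separating bundle on \(X \times C\). If \(\rk \U > 1\), assume that \(X\) is smooth. For every \(r\) there is a number \(\mu_0\) with the following property. If \(E\) has rank at most \(r\) and \(\mu_{\min}(E) \geq \mu_0\), then \(\Phi\) takes the Harder--Narasimhan filtration of \(E\) to that of \(\Phi(E)\), and \(\Phi(E)\) is (semi)stable if and only if \(E\) is (semi)stable.
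\end{thm}

The essential case is that of a curve \(X\). In \S\ref{sec:divisor}, we pull back a generalized theta divisor to obtain a divisor \(D\) on \(C\). In \S\ref{sec:curve}, we evaluate a subsheaf \(F \subseteq \Phi(E)\) along \(D\). Either the image is as large as possible, and then a cohomology computation bounds \(\deg F\), or the kernel is a subsheaf of nearly the same rank and better slope, to which we can apply induction. In \S\ref{sec:sharper}, we refine this induction when \(\U\) is a line bundle, which gives \eqref{eq:d0}. In \S\ref{sec:complete}, we pass to higher-dimensional \(X\) and return to Picard bundles.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and records the standard facts that we need.

\subsection{Semistable bundles on curves}

The semistable bundles of a fixed slope on a curve, together with the zero bundle, form an abelian category of finite length which is closed under extensions. Its simple objects are the stable bundles, and their endomorphisms are scalars. A subsheaf of the same slope is a subobject in this category. We use the following theorem of Faltings, which holds in every characteristic.

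\begin{thm}[\cite{faltings, seshadri}]\label{thm:faltings}
If \(V\) is a semistable bundle on a curve, then there is a nonzero vector bundle \(G\) with \(H^0(V \otimes G) = H^1(V \otimes G) = 0\).
\end{thm}

\noindent
When \(V\) is a direct sum of line bundles of equal degree, a general line bundle \(G\) of the appropriate degree has this property.

The next estimate is familiar from the construction of moduli spaces of bundles; compare \cite{ack}, where an estimate of this kind is used to show that a functor preserves stability.

\begin{lem}\label{lem:sections}
Let \(V\) be a semistable bundle of slope \(\lambda\) on \(C\), and let \(V' \subseteq V\) be a subsheaf of rank \(s \geq 1\). Then
\[h^0(V') \leq s \cdot \max(\lambda + 1 - g,\, g).\]
If \(\lambda > 2g-1\), then equality implies that \(\mu(V') = \lambda\).
\end{lem}
\begin{proof}
Let \(Q\) be a Harder--Narasimhan factor of \(V'\), so that \(\mu(Q) \leq \lambda\). If \(\mu(Q) > 2g-2\), then \(h^0(Q) = (\mu(Q)+1-g)\rk Q\). Otherwise, choose an effective divisor \(B\) with \(2g-2 < \mu(Q(B)) \leq 2g-1\). Then \(h^0(Q) \leq h^0(Q(B)) \leq g \rk Q\). Summing over the factors gives the bound. If \(\lambda + 1 - g > g\), then equality forces every factor to have slope \(\lambda\).
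\end{proof}

\subsection{Integral transforms}

Let \((X,H)\) be a normal polarized variety, and let \(p\) and \(q\) be the projections from \(X \times C\) to \(X\) and \(C\). Let \(\U\) be a vector bundle of rank \(u\) on \(X \times C\). For \(c \in C\) and \(x \in X\), its restrictions are a bundle \(\U_c\) on \(X\) and a bundle \(\U_x\) on \(C\). For a coherent sheaf \(E\) on \(C\), set
\[\Phi(E) = p_*(\U \otimes q^* E).\]
The functor \(\Phi\) is left exact, and takes vector bundles to torsion-free sheaves. It is exact on torsion sheaves, because then \(\U \otimes q^*E\) has support finite over \(X\). Note that \(\Phi(\O_c) = \U_c\). Finally, define the increasing function
\[\rho(\mu) = \deg \U_x + u(\mu + 1 - g).\]

\begin{lem}\label{lem:mu1}
There is a number \(\mu_1\), depending only on \(\U\), such that \(\rho(\mu) > 0\) for \(\mu > \mu_1\) and the following hold.
\begin{enumerate}
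\item If \(\mu_{\min}(E) > \mu_1\), then \(H^1(\U_x \otimes E) = 0\) for all \(x\). In particular, \(\Phi(E)\) is a vector bundle of rank \(\rho(\mu(E)) \rk E\) whose formation commutes with base change on \(X\), and \(\Phi\) preserves short exact sequences of such bundles.
\item If \(E\) is semistable of slope \(\mu > \mu_1\), and \(E' \subseteq E\) has rank \(s \geq 1\), then \(\rk \Phi(E') \leq s\rho(\mu)\). Equality implies that \(\mu(E') = \mu\).
\end{enumerate}
If \(u = 1\) and \(\deg \U_x = 0\), one may take \(\mu_1 = 2g-1\).
\end{lem}
\begin{proof}
Write \(\U\) as a quotient of a sum of copies of a line bundle \(p^*A \otimes q^*N_0\). Then \(H^1(\U_x \otimes E)\) vanishes for all \(x\) as soon as \(\mu_{\min}(E) + \deg N_0 > 2g-2\). This gives (1).

For (2), fix a point \(x\) and a filtration of \(\U_x\) with line bundle quotients \(N_1, \dots, N_u\). Suppose that \(\mu + \deg N_i > 2g-1\) for all \(i\), so that \(\rho(\mu) > 0\). By semicontinuity and Lemma~\ref{lem:sections},
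\[\rk \Phi(E') \leq h^0(\U_x \otimes E') \leq \sum_{i=1}^u h^0(N_i \otimes E') \leq s \sum_{i=1}^u (\mu + \deg N_i + 1 - g) = s\rho(\mu),\]
and equality implies that \(\mu(E') = \mu\). If every \(\U_x\) is a line bundle of degree \(0\), both arguments apply directly to \(\U_x\), with \(\mu_1 = 2g-1\).
\end{proof}

\subsection{Separating families}

\begin{defin}\label{def:separating}
The bundle \(\U\) is \defi{separating} if every \(\U_c\) is semistable, and there is a dense open subset \(C^\circ \subseteq C\) such that:
\begin{enumerate}
\item the bundles \(\U_c\) for \(c \in C^\circ\) are stable and pairwise nonisomorphic;
\item for \(c \in C^\circ\), the sequence \(0 \to \U_c \to \Phi(\O_{2c}) \to \U_c \to 0\) does not split.
\end{enumerate}
\end{defin}

\noindent
The class of the sequence in (2) is the Kodaira--Spencer class of the family at \(c\). Thus a line bundle \(\U\) is separating if and only if the map \(C \to \Pic X\) that it defines is birational onto its image.

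\section{The theta divisor of the family}\label{sec:divisor}

From here until the end of \S\ref{sec:sharper}, \(X\) is a curve of genus \(h\) and \(\U\) is separating. Let \(\nu\) be the common slope of the bundles \(\U_c\). Define the \defi{defect} of a vector bundle \(F\) on \(X\) by
\[e(F) = \nu \rk F - \deg F \in \tfrac{1}{u}\mathbb{Z}.\]
The defect is additive in exact sequences, and \(\mu(F) = \nu - e(F)/\rk F\).

If \(Z\) is a torsion sheaf on \(C\), then \(\Phi(Z)\) is an iterated extension of bundles \(\U_c\). It is therefore semistable of slope \(\nu\), and its subsheaves have nonnegative defect. The separating hypothesis lets us classify those of defect zero.

\begin{lem}\label{lem:torsion}
Let \(Z\) be a torsion sheaf supported in \(C^\circ\), and let \(S \subseteq \Phi(Z)\) be a subsheaf with \(e(S) = 0\). Then \(S = \Phi(Z')\) for a subsheaf \(Z' \subseteq Z\).
\end{lem}
\begin{proof}
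We first claim that, for \(c \in C^\circ\), every map \(f \colon \U_c \to \Phi(Z)\) is induced by a map \(\O_c \to Z\). We may assume that \(Z = \O_{jc'}\) and \(f \neq 0\). All Jordan--H\"older factors of \(\Phi(Z)\) are isomorphic to \(\U_{c'}\), so \(c' = c\) by Definition~\ref{def:separating}(1). Let \(Z_i \subseteq Z\) be the subsheaf of length \(i\), and take the least \(i\) for which \(f\) factors through \(\Phi(Z_i)\). The induced map \(\U_c \to \Phi(Z_i/Z_{i-1}) \simeq \U_c\) is nonzero, hence a nonzero scalar. If \(i \geq 2\), then the induced map to \(\Phi(Z_i/Z_{i-2}) \simeq \Phi(\O_{2c})\) gives a splitting of the sequence in Definition~\ref{def:separating}(2). Hence \(i = 1\), which proves the claim.

We now induct on the length of \(Z\). If \(S \neq 0\), then \(S\) is semistable of slope \(\nu\), and so contains a stable subbundle of slope \(\nu\). This subbundle is a Jordan--H\"older factor of \(\Phi(Z)\). By the claim, it equals \(\Phi(Z'')\) for a subsheaf \(Z'' \subseteq Z\) of length one. Apply the inductive hypothesis to \(S/\Phi(Z'') \subseteq \Phi(Z/Z'')\), and take the preimage in \(Z\) of the resulting subsheaf.
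\end{proof}

Next we choose the divisor along which sections will be evaluated.

\begin{setup}\label{setup}
Shrink \(C^\circ\) so that \(C \smallsetminus C^\circ\) is nonempty. Applying Theorem~\ref{thm:faltings} to \(\bigoplus_{c \notin C^\circ} \U_c\), fix a bundle \(G\) of rank \(b \geq 1\) on \(X\) with
\[H^0(\U_c \otimes G) = H^1(\U_c \otimes G) = 0 \qquad \text{for all } c \notin C^\circ.\]
The same vanishing then holds for general \(c\). Hence the torsion-free sheaf \(q_*(\U \otimes p^*G)\) is zero, and
\[T = R^1q_*(\U \otimes p^*G)\]
is a torsion sheaf supported in \(C^\circ\). Set
\[D = \sum_{c \in C} \length(T_c) \cdot c \qquad \text{and} \qquad n = \frac{\deg D}{b}.\]
Thus \(T\) is an \(\O_D\)-module of length \(bn\).
\end{setup}

\begin{lem}\label{lem:defect}
Let \(E\) be a vector bundle on \(C\).
\begin{enumerate}
\item Every subsheaf \(F \subseteq \Phi(E)\) satisfies \(h^1(F \otimes G) = b \cdot e(F)\).
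\item If \(\mu_{\min}(E) > \mu_1\), then \(e(\Phi(E)) = n \rk E\). In particular, \(n\) does not depend on \(G\).
\item We have \(h^1(\Phi(\O_D) \otimes G) = bn\).
\item We have \(n > 0\).
\end{enumerate}
\end{lem}
\begin{proof}
By the Leray spectral sequence for \(q\), the bundle \(\U \otimes p^*G \otimes q^*E\) has cohomology only in degree one, and
\begin{equation}\label{eq:leray}
H^1(X \times C, \U \otimes p^*G \otimes q^*E) = H^0(C, T \otimes E).
\end{equation}
In particular \(H^0(\Phi(E) \otimes G) = 0\), and so \(H^0(F \otimes G) = 0\). Since \(\chi(\U_c \otimes G) = 0\), we have \(\mu(G) = h - 1 - \nu\). Riemann--Roch now gives \(\chi(F \otimes G) = -b \cdot e(F)\), which proves (1).

In the situation of (2), we have \(R^1p_*(\U \otimes q^*E) = 0\). So the space \eqref{eq:leray}, of dimension \(bn \rk E\), equals \(H^1(\Phi(E) \otimes G)\). Thus (2) follows from (1).

The map \(X \times D \to X\) is finite, and the top direct image \(R^1q_*\) commutes with base change. Therefore
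\[H^1(X, \Phi(\O_D) \otimes G) = H^1(X \times D, \U \otimes p^*G) = H^0(T \otimes \O_D) = H^0(T),\]
which proves (3).

For (4), let \(L\) be a line bundle of degree greater than \(\mu_1\). Then \(\Phi(L)\) is nonzero and has defect \(n\). Choose effective divisors \(B_1\) and \(B_2\) in \(C^\circ\), with disjoint supports, and of degrees so large that \(\Phi(L(-B_i)) = 0\). Then \(\Phi(L)\) embeds in both \(\Phi(L|_{B_1})\) and \(\Phi(L|_{B_2})\), so \(n \geq 0\). If \(n = 0\), these two bundles have a common Jordan--H\"older factor, contrary to Definition~\ref{def:separating}(1).
\end{proof}

\noindent
Consequently, if \(\mu_{\min}(E) > \mu_1\), then
\begin{equation}\label{eq:slope}
\mu(\Phi(E)) = \nu - \frac{n}{\rho(\mu(E))},
\end{equation}
which is a strictly increasing function of \(\mu(E)\).

\section{Stability of the transform on a curve}\label{sec:curve}

We keep the notation of Setup~\ref{setup}. The goal of this section is the following theorem.

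\begin{thm}\label{thm:curve}
Let \(E\) be a semistable bundle on \(C\) of rank at most \(r\) and slope \(\mu > \mu_1\). Suppose that
\begin{equation}\label{eq:threshold}
\rho(\mu) > u^2 b r n^2.
\end{equation}
Then \(\Phi(E)\) is semistable. Moreover, the subsheaves of \(\Phi(E)\) of the same slope as \(\Phi(E)\) are exactly the bundles \(\Phi(E')\), where \(E' \subseteq E\) has slope \(\mu\).
\end{thm}

To compare an arbitrary subsheaf of \(\Phi(E)\) with those that come from \(C\), we attach to it the subsheaf of \(E\) that it generates.

\begin{lem}\label{lem:generated}
Let \(E\) be a vector bundle on \(C\) and let \(F \subseteq \Phi(E)\) be a subsheaf. There is a smallest subsheaf \(E_F \subseteq E\) such that \(F \subseteq \Phi(E_F)\).
\end{lem}
\begin{proof}
By adjunction, the inclusion of \(F\) corresponds to a map \(\alpha \colon p^*F \otimes \U^\vee \to q^*E\). For a subsheaf \(E' \subseteq E\), we have \(F \subseteq \Phi(E')\) if and only if the composition of \(\alpha\) with \(q^*E \to q^*(E/E')\) is zero.

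This vanishing can be checked on the fibers \(\{x\} \times C\). Indeed, a section of \(q^*(E/E')\) over a product of affine open sets can be written as \(\sum a_i \otimes m_i\), where the \(a_i\) are functions on an open subset of \(X\) and the \(m_i\) are linearly independent over \(k\). If it vanishes on every fiber, then the \(a_i\) vanish at every point, and so are zero.

Thus \(F \subseteq \Phi(E')\) if and only if \(E'\) contains the image of \(\alpha_x \colon F|_x \otimes \U_x^\vee \to E\) for every \(x \in X\). Take \(E_F\) to be the sum of these images.
\end{proof}

The sheaf \(E_F\) is a vector bundle, although it need not be saturated in \(E\). Evaluating along \(D\) gives an exact sequence
\begin{equation}\label{eq:evaluate}
0 \to F' \to F \to S \to 0, \qquad \text{where} \quad F' = F \cap \Phi(E_F(-D)) \quad \text{and} \quad S \subseteq \Phi(E_F|_D).
\end{equation}
The following dichotomy drives the induction.

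\begin{prop}\label{prop:dichotomy}
Let \(E\) be a vector bundle on \(C\), let \(F \subseteq \Phi(E)\) be a nonzero subsheaf, and let \(s = \rk E_F\). Then at least one of the following holds:
\begin{enumerate}
\item[(A)] \(e(F) \geq sn\);
\item[(B)] \(e(F') \leq e(F) - \frac{1}{u}\) and \(0 < \rk F - \rk F' \leq usbn\).
\end{enumerate}
\end{prop}
\begin{proof}
We have \(e(F) = e(F') + e(S)\), and \(e(S) \geq 0\). If \(e(S) > 0\), then \(e(S) \geq 1/u\), and \(S\) is a nonzero subsheaf of the vector bundle \(\Phi(E_F|_D)\), which has rank \(usbn\). So (B) holds.

Suppose that \(e(S) = 0\). Since \(D\) is supported in \(C^\circ\), Lemma~\ref{lem:torsion} gives \(S = \Phi(Z')\) for some \(Z' \subseteq E_F|_D\). Let \(E' \subseteq E_F\) be the preimage of \(Z'\). Then \(F\) maps to zero in \(\Phi(E_F/E')\), so \(F \subseteq \Phi(E')\). The minimality of \(E_F\) forces \(E' = E_F\). Hence
\[S = \Phi(E_F|_D) \simeq \Phi(\O_D)^{\oplus s}.\]
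Because \(X\) is a curve, \(H^1(F \otimes G) \to H^1(S \otimes G)\) is surjective. By Lemma~\ref{lem:defect}(1) and (3),
\[b \cdot e(F) = h^1(F \otimes G) \geq h^1(S \otimes G) = sbn.\]
So (A) holds.
\end{proof}

In case (A), the slope of \(F\) is bounded by counting sections on \(C\).

\begin{lem}\label{lem:caseA}
Let \(E\) be semistable of slope \(\mu > \mu_1\), and let \(F \subseteq \Phi(E)\) be a nonzero subsheaf satisfying \emph{(A)}. Then
\[\rk F \leq \frac{\rho(\mu)}{n}\, e(F).\]
If equality holds, then \(\mu(E_F) = \mu\) and \(F = \Phi(E_F)\).
\end{lem}
\begin{proof}
By Lemma~\ref{lem:mu1}(2) and (A),
\[\rk F \leq \rk \Phi(E_F) \leq s\rho(\mu) \leq \frac{\rho(\mu)}{n}\, e(F).\]
Suppose that equality holds throughout. Then \(\mu(E_F) = \mu\), so \(E_F\) is semistable. By Lemma~\ref{lem:defect}(2), \(e(\Phi(E_F)) = sn = e(F)\). Thus \(F \subseteq \Phi(E_F)\) is an inclusion of bundles of the same rank and degree, and so is an equality.
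\end{proof}

\subsection*{Proof of Theorem~\ref{thm:curve}}

Write \(\rho = \rho(\mu)\). By \eqref{eq:slope}, a nonzero subsheaf \(F \subseteq \Phi(E)\) has slope at most \(\mu(\Phi(E))\) if and only if
\begin{equation}\label{eq:goal}
\rk F \leq \frac{\rho}{n}\, e(F),
\end{equation}
and the slopes agree if and only if equality holds. We prove \eqref{eq:goal} by induction on \(\rk F\). It holds for \(F = 0\). If \(F\) satisfies (A), it is Lemma~\ref{lem:caseA}. If \(F\) satisfies (B), then the inductive hypothesis for \(F'\) and \eqref{eq:threshold} give
\[\rk F \leq \frac{\rho}{n}\, e(F') + urbn \leq \frac{\rho}{n}\, e(F) - \frac{\rho}{un} + urbn < \frac{\rho}{n}\, e(F).\]
Hence \(\Phi(E)\) is semistable.

The last inequality is strict. So a subsheaf of the same slope as \(\Phi(E)\) satisfies (A), and has the required form by Lemma~\ref{lem:caseA}. Conversely, if \(E' \subseteq E\) has slope \(\mu\), then \(E'\) is semistable, and \(\mu(\Phi(E')) = \mu(\Phi(E))\) by \eqref{eq:slope}. \qed

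\subsection*{Proof of Theorem~\ref{thm:transform} when \(X\) is a curve}

Choose \(\mu_0 > \mu_1\) with \(\rho(\mu_0) > u^2brn^2\). If \(E\) is (semi)stable of rank at most \(r\) and slope at least \(\mu_0\), then \(\Phi(E)\) is (semi)stable by Theorem~\ref{thm:curve}. If \(E\) is strictly semistable, the same theorem shows that \(\Phi(E)\) is strictly semistable.

In general, by Lemma~\ref{lem:mu1}(1), \(\Phi\) takes the Harder--Narasimhan filtration of \(E\) to a filtration whose quotients are the transforms of the Harder--Narasimhan factors. These are nonzero and semistable, and their slopes are strictly decreasing by \eqref{eq:slope}. So this is the Harder--Narasimhan filtration of \(\Phi(E)\). In particular, \(\Phi(E)\) is unstable if \(E\) is. \qed

\medskip

The description of the subsheaves of equal slope also has a consequence for moduli spaces.

\begin{cor}
Fix \(r\). For \(d\) sufficiently large, \(\Phi\) defines a morphism from the moduli space of stable bundles of rank \(r\) and degree \(d\) on \(C\) to a moduli space of stable bundles on \(X\), which is injective on points and on tangent vectors. If \(\gcd(r,d) = 1\), it is a closed embedding.
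\end{cor}
\begin{proof}
The vanishing in Lemma~\ref{lem:mu1}(1) shows that \(\Phi\) takes families of bundles to families of bundles, so it defines a morphism. Take \(d\) so large that Theorem~\ref{thm:curve} applies in rank \(2r\) and slope \(d/r\).

The graph of an isomorphism \(\Phi(E_1) \simeq \Phi(E_2)\) equals \(\Phi(E')\) for some \(E' \subseteq E_1 \oplus E_2\) of rank \(r\) and degree \(d\). Both projections \(E' \to E_i\) are nonzero, and hence are isomorphisms. So \(E_1 \simeq E_2\).

The differential at \(E\) sends an extension \(0 \to E \to \tilde{E} \to E \to 0\) to its transform. The image of a splitting of the transform equals \(\Phi(E')\) for some \(E' \subseteq \tilde{E}\) of rank \(r\) and degree \(d\). As before, \(E'\) maps isomorphically onto the quotient \(E\), so the extension splits. Finally, the source is projective when \(\gcd(r,d) = 1\).
\end{proof}

\section{A sharper bound for families of line bundles}\label{sec:sharper}

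In this section \(\U\) is a separating line bundle with \(\deg \U_x = \deg \U_c = 0\). Thus \(h \geq 1\), \(\mu_1 = 2g-1\), and \(\rho(\mu) = \mu + 1 - g\). We take \(G\) to be a general line bundle of degree \(h-1\), so \(b = 1\) and \(\deg D = n\). Condition \eqref{eq:threshold} is then quadratic in \(n\). We now lower the exponent to \(3/2\).

\begin{thm}\label{thm:sharper}
The conclusions of Theorem~\ref{thm:curve} hold for every semistable bundle \(E\) of rank \(r\) and slope
\[\mu \geq 2g + n + n\sqrt{2r(n+2g)}.\]
\end{thm}

The improvement comes from a better bound on the rank lost in \eqref{eq:evaluate}.

\begin{lem}\label{lem:rankloss}
For any vector bundle \(E\) and any nonzero subsheaf \(F \subseteq \Phi(E)\), we have \(\rk F - \rk F' \leq e(F)\).
\end{lem}
\begin{proof}
The special line bundles form a closed subset of codimension at least \(2\) in \(\Pic^h X\). So the \(A \in \Pic^h X\) with \(H^1(\U_c \otimes A) = 0\) for all \(c \in C\) form a dense open subset. Since \(G\) is general, \(G(x)\) lies in this subset for general \(x \in X\). For such \(x\), we have \(R^1q_*(\U \otimes p^*G(x)) = 0\). The sequence
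\[0 \to G \to G(x) \to \O_x \to 0\]
therefore induces a surjective connecting map \(\partial \colon \U_x \to T\). As \(\U_x\) is a line bundle, \(\partial\) identifies \(T\) with \(\U_x|_D\).

By \eqref{eq:leray} and the naturality of connecting maps, the map \(p^*F \to \U \otimes q^*E_F\) gives a commutative square
\begin{center}
\begin{tikzcd}
F|_x \arrow[r] \arrow[d] & H^1(X, F \otimes G) \arrow[d] \\
H^0(C, \U_x \otimes E_F) \arrow[r, "\partial"] & H^0(C, \U_x \otimes E_F|_D).
\end{tikzcd}
\end{center}
The composition through the lower left corner is the fiber at \(x\) of the map \(F \to \Phi(E_F|_D)\). For general \(x\), it has rank \(\rk F - \rk F'\). It factors through the upper right corner, which has dimension \(e(F)\) by Lemma~\ref{lem:defect}(1).
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sharper}}

Write \(\rho = \mu + 1 - g\). Let \(F \subseteq \Phi(E)\) be a nonzero subsheaf of defect \(e\) with
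\begin{equation}\label{eq:bad}
\rk F \geq \frac{e\rho}{n}.
\end{equation}
By Lemma~\ref{lem:caseA}, it suffices to show that \(F\) satisfies (A). Suppose that it does not. Since \(\rk F \leq r\rho\), we have \(e \leq rn\).

Set \(F_0 = F\) and \(F_{i+1} = F_i'\). Let \(j \geq 1\) be the first index for which \(F_j\) is zero or satisfies (A). Such an index exists because the rank drops in case (B). By Proposition~\ref{prop:dichotomy}, \(e(F_i) \leq e - i\) for \(i \leq j\). Lemma~\ref{lem:rankloss} then gives
\begin{equation}\label{eq:sum}
\rk F \leq \sum_{i=0}^{j-1} (e-i) + \rk F_j = je - \binom{j}{2} + \rk F_j.
\end{equation}
By minimality, \(E_{F_{i+1}} \subseteq E_{F_i}(-D)\). So \(E_{F_i}\) is a subsheaf of \(E(-iD)\), which is semistable of slope \(\mu - in\). The choice of \(j\) gives \(n \rk E_{F_j} \leq e(F_j) \leq e - j\), also when \(F_j = 0\). By Lemma~\ref{lem:sections},
\begin{equation}\label{eq:last}
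\rk F_j \leq \frac{e-j}{n} \max(\rho - jn,\, g).
\end{equation}

\medskip
\noindent
\textbf{\boldmath Case 1: \(\rho - jn > g\).} Combining \eqref{eq:sum} and \eqref{eq:last},
\[\rk F \leq je + \frac{(e-j)(\rho - jn)}{n} = \frac{e\rho}{n} - \frac{j(\rho - jn)}{n} < \frac{e\rho}{n}.\]
This contradicts \eqref{eq:bad}.

\medskip
\noindent
\textbf{\boldmath Case 2: \(\rho - jn \leq g\).} Since \(F_{j-1} \neq 0\), the semistable bundle \(\U_x \otimes E(-(j-1)D)\) has a nonzero section. Hence \((j-1)n \leq \mu\), that is, \(jn \leq \rho + g - 1 + n\). Combining \eqref{eq:sum} and \eqref{eq:last} with \(e \leq rn\),
\[\rk F \leq \frac{e(\rho + g - 1 + n)}{n} - \binom{j}{2} + \frac{eg}{n} \leq \frac{e\rho}{n} + r(n + 2g - 1) - \binom{j}{2}.\]
On the other hand, \(jn \geq \rho - g\), so the hypothesis on \(\mu\) gives \(j - 1 \geq \sqrt{2r(n+2g)}\). Therefore \(\binom{j}{2} \geq r(n+2g)\), and we again contradict \eqref{eq:bad}. \qed

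\section{Completing the proofs}\label{sec:complete}

We now allow \(X\) to have any dimension. To reduce to the case of a curve, we check that the separating property survives restriction.

\begin{lem}\label{lem:restrict}
Let \(X\), \(H\) and \(\U\) be as in Theorem~\ref{thm:transform}, with \(\dim X \geq 2\) and \(H\) very ample. For \(a\) sufficiently large, a general \(Y \in |aH|\) is a normal variety, smooth if \(X\) is, and \(\U|_{Y \times C}\) is separating with respect to \(H|_Y\).
\end{lem}
\begin{proof}
The assertions about \(Y\) are the theorems of Bertini and Seidenberg \cite{seidenberg}.

We claim that, for \(a\) sufficiently large,
\begin{equation}\label{eq:esz}
H^1(X, \U_c^\vee \otimes \U_{c'}(-aH)) = 0 \qquad \text{for all } c, c' \in C.
\end{equation}
The bundles \(\U_c^\vee \otimes \U_{c'}\) are the fibers of a vector bundle on \(X \times C \times C\). Choose a presentation of its dual by sums of external products of powers of ample line bundles, dualize, and restrict to a fiber. This gives exact sequences
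\[0 \to \U_c^\vee \otimes \U_{c'} \to \O_X(a_0H)^{\oplus N_0} \to \O_X(a_1H)^{\oplus N_1},\]
with \(a_i\) and \(N_i\) independent of \(c\) and \(c'\). So \eqref{eq:esz} holds once \(a > a_1\) and \(H^1(\O_X((a_0 - a)H)) = 0\). The latter holds for large \(a\) because \(X\) is normal of dimension at least \(2\), by the lemma of Enriques--Severi--Zariski \cite[III.7.8]{hartshorne}.

By \eqref{eq:esz}, restriction to \(Y\) is surjective on \(\Hom(\U_c, \U_{c'})\) and injective on \(\Ext^1(\U_c, \U_c)\). For distinct \(c, c' \in C^\circ\), we have \(\Hom(\U_c, \U_{c'}) = 0\), since these are nonisomorphic stable bundles of the same slope. Hence their restrictions are nonisomorphic, and the sequences in Definition~\ref{def:separating}(2) remain nonsplit.

It remains to check (semi)stability on \(Y\), which is automatic if \(u = 1\). If \(u > 1\), then \(X\) is smooth, and we use Langer's restriction theorem \cite[Theorem~5.2 and Corollary~5.4]{langer}. It states that, once \(a\) exceeds a bound depending only on \((X,H)\) and on the rank and numerical Chern classes, a stable vector bundle is stable on every smooth \(Y \in |aH|\), and a semistable one is semistable on a general \(Y \in |aH|\). Apply the first statement to the \(\U_c\) with \(c \in C^\circ\), and the second to the finitely many others.
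\end{proof}

\subsection*{Proof of Theorem~\ref{thm:transform}}

We may assume that \(H\) is very ample. Applying Lemma~\ref{lem:restrict} repeatedly, we find a curve \(Y \subseteq X\), which is a complete intersection of multiples of \(H\), such that \(\U|_{Y \times C}\) is separating. Take \(\mu_0 > \mu_1\) large enough for the theorem to hold on \(Y\). By Lemma~\ref{lem:mu1}(1), if \(\mu_{\min}(E) \geq \mu_0\), then \(\Phi(E)|_Y\) is the transform of \(E\) by \(\U|_{Y \times C}\).

Suppose that \(E\) is (semi)stable. Then so is \(\Phi(E)|_Y\). By openness, so is the restriction of \(\Phi(E)\) to a general complete intersection curve of the same type. Given a saturated subsheaf \(F \subseteq \Phi(E)\), a general such curve avoids the locus, of codimension at least \(2\), where \(X\) is singular or \(\Phi(E)/F\) is not locally free. Slopes on this curve are a fixed positive multiple of slopes on \(X\). Hence \(\Phi(E)\) is (semi)stable.

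By \eqref{eq:slope} on \(Y\), the slope of \(\Phi(E)\) is a strictly increasing function of \(\mu(E)\). So a proper subbundle of a semistable \(E\) with the same slope transforms to a proper subbundle of \(\Phi(E)\) with the same slope. The assertion about Harder--Narasimhan filtrations follows exactly as for curves. \qed

\subsection*{Proof of Theorem~\ref{thm:criterion}}

Let \(\U = (\varphi \times 1)^*\cP\), which is trivial along \(\{x_0\} \times C\). Let \(\U'\) be the line bundle on \(X \times C'\) that is classified by \(C' \to \Pic X\) and is trivial along \(\{x_0\} \times C'\). The bundles \(\U\) and \((1 \times \pi)^*\U'\) define the same map to \(\Pic X\), and both are trivial along \(\{x_0\} \times C\). Hence
\begin{equation}\label{eq:descend}
\U \simeq (1 \times \pi)^*\U'.
\end{equation}
Since \(C' \to \Pic X\) is birational onto its image, \(\U'\) is separating. Write \(\Phi'\) for its transform. If \(\mu_{\min}(E) > 2g-2\), then base change and the projection formula give
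\[\varphi^*W_E \simeq \Phi(E) \simeq \Phi'(\pi_*E).\]

By Theorem~\ref{thm:transform} in rank \(r \deg \pi\), it remains to see that \(\mu_{\min}(\pi_*E)\) is large when \(\mu_{\min}(E)\) is. Let \(g'\) be the genus of \(C'\), and let \(N\) be a line bundle of degree \(-t\) on \(C'\). If \(\mu_{\min}(E) > 2g - 2 + t\deg\pi\), then
\[H^1(\pi_*E \otimes N) = H^1(E \otimes \pi^*N) = 0.\]
Every quotient bundle \(Q\) of \(\pi_*E\) then has \(\chi(Q \otimes N) \geq 0\). So \(\mu_{\min}(\pi_*E) \geq t + g' - 1\), as needed. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

After a translation, we may assume that \(\varphi(x_0) = 0\). By \eqref{eq:descend}, the image of \(\varphi\) lies in the abelian subvariety \(\pi^*\Pic^0 C' \subseteq J\). By hypothesis this subvariety is all of \(J\), so \(g' \geq g\). Factor \(\pi\) as a purely inseparable map, which preserves the genus, followed by a separable map. Since \(g' \geq g \geq 2\), the Riemann--Hurwitz formula shows that the separable map is an isomorphism.

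Thus \(\pi\) is an isomorphism or, in positive characteristic, a composition of relative Frobenius morphisms. Sun \cite{sun} proved that on a curve of genus at least \(2\), the direct image of a stable bundle under the relative Frobenius morphism is stable. So in either case \(\pi_*L\) is stable for every line bundle \(L\), and the theorem follows from Theorem~\ref{thm:criterion}.

Finally, suppose that \(X\) is a curve and \(\pi\) is an isomorphism, as it always is in characteristic zero. Then \(\U\) is separating, and \(\deg \U_x = \deg \U_c = 0\). Since \(c_1(W_L) = -[\Theta]\) \cite[Chapter~VII]{acgh}, Lemma~\ref{lem:defect}(2) shows that the number \(n\) of Setup~\ref{setup} equals \(\deg\varphi^*\Theta\). Theorem~\ref{thm:sharper} with \(r = 1\) now gives the bound \eqref{eq:d0}. \qed

\end{document}
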